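\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\1{\mathbf{1}}
\def\Tr{\mathrm{Tr}\,}
\def\est{\widehat\theta_n}

\title{Asymptotic normality of the Quasi Maximum Likelihood Estimator for causal processes with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian Quasi-Maximum Likelihood Estimator (QMLE) is studied for multidimensional causal processes having only a moment of some arbitrarily small positive order. In every smooth identifiable model with geometric memory, four moments of the innovations give the rate $\sqrt n$ up to a logarithmic factor. Asymptotic normality is then obtained under conditions that allow the score to have infinite variance. In that case some components converge faster than $\sqrt n$, and the limit is a singular Gaussian law. As a consequence, outside explicit Lebesgue-null sets of parameters, the ordinary QMLE is asymptotically normal for every strictly stationary ARMA-GARCH process and for every BEKK-GARCH process with a fractional moment, under density assumptions on the innovations.
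\end{abstract}

\section{Introduction}
Let $X=(X_t)_{t\in\Z}$ be an $\R^m$-valued stationary solution of
\begin{equation}\label{sys}
X_t=M_{\theta_0}(X_{t-1},X_{t-2},\ldots)\,\xi_t+f_{\theta_0}(X_{t-1},X_{t-2},\ldots),
\end{equation}
where the $\xi_t$ are independent and identically distributed, centered, with identity covariance. Write $f_\theta^t$ and $H_\theta^t$ for the values of $f_\theta$ and $M_\theta M_\theta'$ at $(X_{t-1},X_{t-2},\ldots)$. Write $\widehat f_\theta^t$ and $\widehat H_\theta^t$ for the same quantities with $X_0,X_{-1},\ldots$ replaced by zero. The QMLE $\est$ is any measurable maximizer, over a compact set $\Theta\subset\R^d$, of
\[
\widehat L_n(\theta)=-\frac12\sum_{t=1}^n\Big[(X_t-\widehat f_\theta^t)'(\widehat H_\theta^t)^{-1}(X_t-\widehat f_\theta^t)+\log\det\widehat H_\theta^t\Big].
\]

For univariate GARCH processes, $\est$ is asymptotically normal without any moment condition on $X$, see Berkes {\it et al.} \cite{BHK} and Francq and Zako\"{\i}an \cite{FZ04}. This extends to models with constant conditional correlations \cite{FZ12}. For the other standard models, the published results that we know of require high moments of $X$. The order is $4$ for ARMA-GARCH processes \cite{FZ04}. For the BEKK model of Engle and Kroner \cite{EK} it is $8$ in Comte and Lieberman \cite{CL}, and $6$ in Hafner and Preminger \cite{HP}. Bardet and Wintenberger \cite{BW}, whose framework is our starting point, treat the general equation \eqref{sys} under a contraction condition that yields four moments.

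These restrictions are not purely technical. Avarucci {\it et al.} \cite{ABZ} showed, in a BEKK-ARCH(1) model, that the score has finite variance only if $X$ does. Matsui and Pedersen \cite{MP} described the tails of such models, partly with the behavior of the QMLE in view. For ARMA-GARCH processes, Ling \cite{Ling} and Zhu and Ling \cite{ZL} avoid the difficulty by changing the estimator.

We show that the unmodified QMLE does not need these moments. Theorem \ref{th1} gives the rate $\sqrt n/\log^2n$ with no assumption on the variance of the score. Theorems \ref{th2} and \ref{th3} give asymptotic normality, for finite and for infinite information respectively. Two different phenomena then appear in the examples. In a BEKK model with a GARCH term, irreducibility keeps the volatility matrix well conditioned, however heavy the tails of $X$ may be, and the obstruction of \cite{ABZ} disappears. In an ARMA-GARCH model there is an explicit critical radius $\rho_*$. The ARMA factors with inverse roots of modulus larger than $\rho_*$ are estimated faster than $\sqrt n$, and the other parameters are estimated as if these factors were known. Fast rates are familiar for autoregressions with independent heavy-tailed noise \cite{DKL}. Here they occur although $\E\|\xi_0\|^4<\infty$.

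The main idea is to localize $\est$ before differentiating the quasi-likelihood. We use a one-sided exponential inequality, in the spirit of van de Geer \cite{vdG}. With only four moments, one must then exclude that $\est$ adapts to the few largest innovations. A Taylor expansion of high order makes the model linear in a larger parameter. A counting argument of Russo and Van Roy \cite{RV}, related to the determinant bound of Lai and Wei \cite{LW}, then shows that a parameter which fits the past can depart from the true model only at a few predictable times.

Some questions remain open. On the exceptional null sets we obtain only the rate of Theorem \ref{th1}, and we do not identify the limit law of the fast components. Unlike \cite{BW}, we require geometric memory and derivatives of all orders.

Section \ref{not} contains the assumptions, Section \ref{main} the general theorems, Section \ref{ex} the examples and Section \ref{proofs} the proofs.

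\section{Notation and assumptions}\label{not}
The following conventions are used throughout.
\begin{itemize}
\item $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. Pairs $(u,S)$, with $u\in\R^m$ and $S$ symmetric, form a Euclidean space with squared norm $\|u\|^2+\Tr S^2$.
\item $c$ and $C$ are positive constants that may change from line to line.
\item ``Whp'' means with probability tending to one, and $J=\lceil\log^2n\rceil$.
\item $\F_t=\sigma(X_i,\xi_i;\,i\le t)$ and $\chi_t=1+\|\xi_t\|^2$.
\end{itemize}

\subsection{Assumptions on the model}
The process $(X_t,\xi_t)$ is stationary and ergodic, $\xi_t\in\R^m$ is independent of $\F_{t-1}$, and $\E\|\xi_0\|^4<\infty$. The point $\theta_0$ is interior to $\Theta$. We write $f_t$, $M_t$ and $H_t=M_tM_t'$ for the values at $\theta_0$.
\begin{description}
\item[(A1)] On a compact neighborhood $\Theta'$ of $\Theta$, the map $\theta\mapsto(f_\theta^t,H_\theta^t)$ is a.s. $C^\infty$, and $H_\theta^t\ge hI$ for a constant $h>0$. There is $s>0$ such that, for every $k\ge0$,
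\[
\E\sup_{\Theta'}\|\partial_\theta^kf_\theta^0\|^s+\E\sup_{\Theta'}\|\partial_\theta^kH_\theta^0\|^s<\infty .
\]
\item[(A2)] $\widehat H_\theta^t\ge hI$, and for some $\rho<1$ the $C^1(\Theta)$ norms of $\widehat f_\theta^t-f_\theta^t$ and $\widehat H_\theta^t-H_\theta^t$ are a.s. $O(\rho^t)$.
\item[(Id)] If $\theta\in\Theta$ and $(f_\theta^0,H_\theta^0)=(f_0,H_0)$ a.s., then $\theta=\theta_0$.
\item[(Var)] The derivative of $(f_\theta^0,H_\theta^0)$ at $\theta_0$ does not vanish a.s. in any nonzero direction.
\end{description}
The exponent $s$ may be arbitrarily small.

\subsection{The standardized error}
The error made by using $\theta$ at time $t$ is measured by
\[
\Delta_t(\theta)=(u_t,S_t)=\big(M_t^{-1}(f_\theta^t-f_t),\ M_t^{-1}(H_\theta^t-H_t)(M_t')^{-1}\big).
\]
Set $\delta_t(\theta)=\min(\|\Delta_t(\theta)\|,1)$ for $t\ge1$, $\delta_t(\theta)=1$ for $t\le0$, and
\[
R_n(\theta)=\sum_{t=1}^n\delta_t(\theta)^2,\qquad K_n(\theta)=\max\Big(\log^2n,\ \max_{1\le t\le n}\delta_t(\theta)\chi_t\Big).
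\]
Theorem \ref{th1} will place the QMLE in the random set
\[
\mathcal S_n=\big\{\theta:\ \|\theta-\theta_0\|\le n^{-1/2}\log^3n,\ \ R_n(\theta)+K_n(\theta)\le\log^5n\big\}.
\]

\subsection{Directions of finite and infinite information}
Let $(v,w)$ be smooth local coordinates for $\theta$, vanishing at $\theta_0$. The block $w$ may be empty. Define the linear maps
\[
D_t(\theta)=\big((I+S_t)^{-1/2}\partial_vu_t,\ (I+S_t)^{-1/2}\partial_vS_t\,(I+S_t)^{-1/2}\big),
\]
$D_t=D_t(\theta_0)=\partial_v\Delta_t(\theta_0)$ and $\widetilde D_t=\partial_w\Delta_t(\theta_0)$. The next three conditions are used only in Theorem \ref{th3}.
\begin{description}
\item[(B1)] $\E\|D_0\|^p<\infty$ for some $p>2$.
\item[(B2)] For every small enough $b>0$ there is $c>0$ such that, whp,
\[
\sum_{t=1}^n\widetilde D_t'\widetilde D_t\,\1\{\|\widetilde D_t\|\le n^b\}\ge n^{1+c}I .
\]
\item[(B3)] There are $c>0$ and a stationary predictable sequence $(W_t)$ with $\E W_0^2<\infty$ such that, whp, for all $\theta\in\mathcal S_n$ and $1\le t\le n$,
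\[
\|D_t(\theta)-D_t\|\le n^{-c}W_t+n^{1/2-c}\max_{t-J\le i\le t}\delta_i(\theta).
\]
\end{description}
The first two say that the information is finite for $v$ and diverges polynomially for $w$. The third limits the interaction between the two blocks.

\section{Asymptotic behavior of the QMLE}\label{main}
In this section {\bf (A1)}, {\bf (A2)}, {\bf (Id)} and {\bf (Var)} are in force.

\subsection{Rate of convergence}
\begin{Theorem}\label{th1}
We have $K_n(\est)=O_P(\log^3n)$, $R_n(\est)=O_P(\log^4n)$ and
\[
\|\est-\theta_0\|=O_P\big(n^{-1/2}\log^2n\big).
\]
\end{Theorem}
Heavy tails of $X$ therefore never slow the QMLE down by a power of $n$. See Section \ref{p1} for the proof.

\subsection{Asymptotic normality with finite information}
Let $\psi(x)=(-2x,\,I-xx')$, and define
\[
F_{ij}=\E\Big[2\,\partial_{v_i}f_0'\,H_0^{-1}\partial_{v_j}f_0+\Tr\big(H_0^{-1}\partial_{v_i}H_0\,H_0^{-1}\partial_{v_j}H_0\big)\Big],\qquad G=\mathrm{Var}\big(D_0'\psi(\xi_0)\big),
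\]
the derivatives being taken at $\theta_0$. Under {\bf (B1)} both matrices are finite, and $F$ is positive definite by {\bf (Var)}. So is $G$ when $\xi_0$ has a density.
\begin{Theorem}\label{th2}
Take $v=\theta-\theta_0$. Assume that, for some $p>2$ and every $k\ge1$,
\begin{equation}\label{fin}
\E\|\partial_\theta^k\Delta_0(\theta_0)\|^{p/k}<\infty .
\end{equation}
Then $\sqrt n(\est-\theta_0)$ converges in distribution to $\mathcal N(0,F^{-1}GF^{-1})$.
\end{Theorem}
Condition \eqref{fin} involves no supremum over a neighborhood of $\theta_0$. This matters, because the quasi-likelihood may have infinite mean away from $\theta_0$, see \cite{ABZ}.

\subsection{Asymptotic normality with infinite information}
\begin{Theorem}\label{th3}
Assume {\bf (B1)}--{\bf (B3)}, and let $(\widehat v_n,\widehat w_n)$ be the coordinates of $\est$. Then, for some $c>0$,
\begin{equation}\label{clt}
\widehat w_n=O_P(n^{-1/2-c})\qquad\mbox{and}\qquad\sqrt n\,\widehat v_n\stackrel{\mathcal D}{\longrightarrow}\mathcal N(0,F^{-1}GF^{-1}).
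\end{equation}
\end{Theorem}
By the delta method, $\sqrt n(\est-\theta_0)$ then has a centered Gaussian limit, carried by the tangent space of $\{w=0\}$. Theorems \ref{th2} and \ref{th3} are proved in Section \ref{p2}.

\section{Examples}\label{ex}
\subsection{BEKK-GARCH($q,q'$) models}
Here $f\equiv0$, $q,q'\ge1$, $M_\theta$ is any measurable square root of $H_\theta$, and
\begin{equation}\label{bekk}
H_\theta^t=\Omega+\sum_{i=1}^q\sum_{l=1}^{K}A_{il}X_{t-i}X_{t-i}'A_{il}'+\sum_{j=1}^{q'}\sum_{l=1}^{K}B_{jl}H_\theta^{t-j}B_{jl}' .
\end{equation}
The matrices are affine functions of $\theta$. On $\Theta$ we require that $\Omega$ be positive definite and that $\sum B_{jl}\otimes B_{jl}$ have spectral radius less than one. Let $A$ and $B$ be the true values of $A_{11}$ and $B_{11}$.
\begin{description}
\item[(Irr)] $A$ and $B$ are invertible, and the matrices $N_j=B^{-j-1}AB^j$, $j\in\Z$, have no common invariant subspace other than $\{0\}$ and $\R^m$.
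\end{description}
\begin{Proposition}\label{prbekk}
Assume that $\xi_0$ has a density, that {\bf (Irr)}, {\bf (Id)} and {\bf (Var)} hold, and that $\E\|X_0\|^s<\infty$ for some $s>0$. Then $\sqrt n(\est-\theta_0)$ converges to the nonsingular law $\mathcal N(0,F^{-1}GF^{-1})$.

If $q=q'=K=1$ and $\theta=(\Omega,A_{11},B_{11})$, then {\bf (Id)} and {\bf (Var)} are automatic, provided $\Theta$ fixes the signs of $A_{11}$ and $B_{11}$.
\end{Proposition}
Condition {\bf (Irr)} holds outside a proper algebraic set of pairs $(A,B)$. Indeed, it holds when the $N_j$ generate the full matrix algebra, which is a Zariski-open condition. This condition is met when $B$ is diagonal, the ratios $B_{ii}/B_{kk}$, $i\ne k$, are distinct and different from one, and $A$ is invertible with no zero entry. By Vandermonde's identity, the span of the $N_j$ then contains all off-diagonal matrix units.

The proposition covers open sets of models with infinite variance. To see this, take $q=q'=K=1$, the symmetric square root, and $A=aO_1$, $B=bO_2$ with $O_1,O_2$ orthogonal, $ab\neq0$ and $a^2+b^2=1$. The ratio $Z=\Tr(H_{t+1}-\Omega)/\Tr H_t$ has conditional mean one, and its conditional law lies in a compact family of nondegenerate laws. Hence $\E[\sqrt Z\,|\,\F_{t-1}]\le1-c$. This drift inequality persists for nearby $(A,B)$, and gives the Feller chain $(H_t)$ a stationary ergodic version with $\E\|X_0\|<\infty$. Its variance is infinite as soon as $A'A+B'B\ge I$.

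\subsection{ARMA-GARCH models}
Let $m=1$, let $L$ be the lag operator, and consider
\[
\A(L)(X_t-\mu)=\B(L)\varepsilon_t,\qquad\varepsilon_t=\sigma_t\xi_t,\qquad\sigma_t^2=\omega+\sum_{i=1}^q\alpha_i\varepsilon_{t-i}^2+\sum_{j=1}^{q'}\beta_j\sigma_{t-j}^2,
\]
with $q,q'\ge1$. The polynomials $\A$ and $\B$ have constant term one and prescribed maximal degrees. The parameter $\theta$ collects $\mu$ and all the coefficients. On $\Theta$ we require that $\A\B$ have no zero in the closed unit disk, that $\omega,\alpha_i,\beta_j>0$, and that $\sum\beta_j<1$. At $\theta_0$ we impose the usual identification conditions: $\A$ and $\B$ are coprime, one of them has maximal degree, and $\sum\alpha_iz^i$ and $1-\sum\beta_jz^j$ are coprime.

At $\theta_0$, with missing coefficients equal to zero, define $\Pi_{i,t}=0$ for $t<i$, $\Pi_{i,i}=1$, and
\[
\Pi_{i,t}=\sum_{j\ge1}(\alpha_j\xi_{t-j}^2+\beta_j)\Pi_{i,t-j}\quad(t>i),\qquad\varphi(x)=\lim_{j\to\infty}\big(\E\,\Pi_{0,j}^x\big)^{1/j}\quad(x\le2).
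\]
For GARCH(1,1) errors, $\varphi(x)=\E(\alpha_1\xi_0^2+\beta_1)^x$. The critical radius is
\[
\rho_*=\varphi(\kappa-1)^{-1/2},\qquad\mbox{where}\quad\kappa=\sup\{x\in(0,1]:\varphi(x)<1\}.
\]
If $\sum\alpha_i+\sum\beta_j\le1$, then $\kappa=\rho_*=1$. Otherwise $\kappa$ and $\rho_*$ lie in $(0,1)$.

Call $\lambda$ an inverse root of a polynomial if $1-\lambda z$ divides it. Suppose that at $\theta_0$ no inverse root of $\A\B$ has modulus $\rho_*$. Near $\theta_0$ we can then factor $\A=\A^+\A^-$ and $\B=\B^+\B^-$, where $\A^+$ and $\B^+$ collect the factors $1-\lambda z$ with $|\lambda|>\rho_*$. Let $\nu$ be the degree of $\A^+\B^+$. Let $w\in\R^\nu$ consist of the coefficients of $\A^+$ and $\B^+$, and let $v$ consist of $\mu$, the coefficients of $\A^-$ and $\B^-$, and the GARCH coefficients, all centered at their true values. These are smooth local coordinates, because the factors are coprime.
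\begin{Proposition}\label{prarma}
Assume that the process is strictly stationary, and that $\xi_0$ has a bounded density which is positive near $0$. Then Theorem \ref{th1} applies. If no inverse root of $\A\B$ has modulus $\rho_*$ at $\theta_0$, then \eqref{clt} holds. In particular $\sqrt n(\est-\theta_0)$ has a centered Gaussian limit of rank $d-\nu$.
\end{Proposition}
No moment of $X$ is assumed. The excluded parameters form a Lebesgue-null set, which contains no model with IGARCH errors. When $\nu=0$ the covariance is the one obtained in \cite{FZ04} under $\E\varepsilon_0^4<\infty$.

\subsection{BEKK-ARCH(1) models}
We finally consider the type of model studied in \cite{ABZ}: $m\ge2$, $f\equiv0$,
\[
H_\theta^t=\Omega+AX_{t-1}X_{t-1}'A',\qquad\theta=(\Omega,A),
\]
where $\Omega>0$ on $\Theta$ and $\Theta$ fixes the sign of $A$. Suppose that the true matrix is $A_0=aO$, with $O$ orthogonal and $a>1$, so that $\E\|X_0\|^2=\infty$. For Gaussian innovations, a stationary solution with a fractional moment exists when $a^2<3.56$, see \cite{PW}. Write $A=\sqrt{1+v_0}\,A_0(I+w)$, where $w$ is a matrix with zero trace, and let $v=(v_0,\Omega-\Omega_0)$.
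\begin{Proposition}\label{prarch}
If $\xi_0$ has a positive density on $\R^m$ and $\E\|X_0\|^s<\infty$ for some $s>0$, then \eqref{clt} holds.
\end{Proposition}

\section{Proofs}\label{proofs}
We begin with some consequences of the assumptions. The three theorems are proved next, and the propositions last.

\subsection{Preliminaries}
Define
\[
\ell\big((u,S),\xi\big)=(\xi-u)'(I+S)^{-1}(\xi-u)+\log\det(I+S)-\|\xi\|^2,
\]
$\ell_t(\theta)=\ell(\Delta_t(\theta),\xi_t)$ and $Q_n=\sum_{t=1}^n\ell_t$. Note that $Q_n(\theta_0)=0$.

The maximum of $n$ identically distributed variables with a moment of order $s$ is a.s. $o(n^{1/s})$. The quantities in {\bf (A1)} therefore grow at most polynomially in $t$. By {\bf (A2)}, up to a term free of $\theta$, the difference between $-2\widehat L_n$ and $Q_n$ is a.s. bounded in $C^1(\Theta)$. Hence
\begin{equation}\label{opt}
Q_n(\est)\le O_P(1),\qquad\partial_\theta Q_n(\est)\,\1\{\est\mbox{ is interior}\}=O_P(1).
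\end{equation}

Let $\Lambda_t=1+\|H_t\|+\sum_{k\le2}\sup_{\Theta'}\|\partial_\theta^k\Delta_t\|$. Then $\E\Lambda_0^s<\infty$, and whp $\Lambda_t\le n^{1/s}$ and $\chi_t\le\sqrt n$ for $1\le t\le n$. Since $\|(I+S_t)^{-1}\|\le\Lambda_t/h$, on this event
\begin{equation}\label{tau}
\tau_t(\theta):=\log^+\|(I+S_t)^{-1}\|\le C\log n .
\end{equation}
On the same event $\Delta_t$, $\ell_t$ and, near $\theta_0$, $D_t(\cdot)$ have Lipschitz constants at most $n^C$. So there is a deterministic net $\mathcal N_n\subset\Theta$ with at most $n^C$ points such that, whp, moving any $\theta$ to the nearest point of $\mathcal N_n$ changes each of these functions by at most $n^{-2}$.

\begin{Lemma}\label{l1}
There is $c>0$ such that a.s., for large $n$, $R_n(\theta)\ge cn\|\theta-\theta_0\|^2$ for all $\theta\in\Theta$.
\end{Lemma}
{\it Proof.} Write $\theta=\theta_0+re$ with $\|e\|=1$. Then
\[
\delta_t(\theta)^2\ge r^2\min\big(\|\Delta_t(\theta_0+re)/r\|^2,\ (\mathrm{diam}\,\Theta)^{-2}\big).
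\]
The minimum extends to a bounded continuous function on the compact set of pairs $(r,e)$ with $r\ge0$ and $\theta_0+re\in\Theta$. Its mean is positive, by {\bf (Id)} for $r>0$ and by {\bf (Var)} for $r=0$. The ergodic theorem for random continuous functions (see \cite{SM}) gives the result. \hfill$\Box$

\subsection{Proof of Theorem \ref{th1}}\label{p1}
Three more lemmas are needed. In the first one $\Delta=(u,S)$ is deterministic, $I+S>0$, and $\delta,\tau,\chi$ are defined as above.
\begin{Lemma}\label{l2}
There is a measurable function $\ell^*\le\ell$ such that, for all $\Delta$,
\[
|\ell^*(\Delta,\xi)|\le C\delta(\chi+\tau)\qquad\mbox{and}\qquad\E\,\ell^*(\Delta,\xi_0)\ge c\delta^2 .
\]
\end{Lemma}
{\it Proof.} Use an orthonormal basis in which $I+S$ is diagonal, with entries $e^{s_i}$. Then
\[
\ell=\sum_i\big[(\xi^{(i)}-u^{(i)})^2e^{-s_i}+s_i\big]-\|\xi\|^2\ \ge\ -\chi-m\tau .
\]
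Let $g=\max_i(1+(u^{(i)})^2)e^{-s_i}$ and $y=\max_is_i^+$, so that $\tau\le\log^+g$. For $T\ge2$, the set $\mathcal D_T=\{g+y\le T\}$ is a compact neighborhood of $0$ in $\{I+S>0\}$. On this set $|\ell|\le C_T\delta\chi$, and
\[
\E\ell=\sum_i\big[(1+(u^{(i)})^2)e^{-s_i}+s_i-1\big]\ge c_T\delta^2 .
\]
There we take $\ell^*=\ell$.

Let $i$ attain the maximum defining $g$. By the Paley--Zygmund inequality, there are $c_0,C_0>0$, independent of $\Delta$, such that the event
\[
(\xi^{(i)}-u^{(i)})^2\ge(1+(u^{(i)})^2)/2,\qquad\chi\le C_0
\]
has probability at least $c_0$. On it, $\ell\ge g/2+y-m\tau-C_0$. Put $C_1=(\E\chi+m+1)/c_0$. Choose $T$ so large that this lower bound exceeds $C_1(1+\tau)$ outside $\mathcal D_T$, and there take $\ell^*=\min(\ell,C_1(1+\tau))$. Then
\[
\E\ell^*\ge c_0C_1(1+\tau)-\E\chi-m\tau\ge1 .
\]
Since $\delta$ is bounded below outside $\mathcal D_T$, the bound on $|\ell^*|$ also holds. \hfill$\Box$

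\begin{Lemma}\label{l3}
Whp, for all $\theta\in\Theta$,
\[
cR_n(\theta)+\max_{1\le t\le n}\ell_t(\theta)^+\le Q_n(\theta)+CK_n(\theta)\log n .
\]
\end{Lemma}
{\it Proof.} It suffices to treat $\theta\in\mathcal N_n$. Fix $x\ge\log^2n$, put $a=a_0/x$ with $a_0$ a small constant, and let $\ell_t^*=\ell^*(\Delta_t(\theta),\xi_t)$. Work on the predictable event \eqref{tau}. If $\delta_t\chi_t\le x$, then $|a\ell_t^*|\le1$. As $e^{-y}\1\{|y|\le1\}\le1-y+y^2$ for all real $y$, Lemma \ref{l2} gives
\[
\E\big[e^{-a\ell_t^*}\1\{\delta_t\chi_t\le x\}\,\big|\,\F_{t-1}\big]\le1-ca\delta_t^2+Ca^2\delta_t^2\log^2n\le e^{-ca\delta_t^2/2}.
\]
By successive conditioning and Markov's inequality, the probability that \eqref{tau} holds for all $t\le n$, that $K_n(\theta)\le x$, and that $\sum_t\ell_t^*\le cR_n(\theta)/2-z/a$, is at most $e^{-z}$.

Take $z=C\log n$ with $C$ large, and sum over $\theta\in\mathcal N_n$ and over $x=2^i\log^2n\le n$. We find that whp
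\[
\sum_t\ell_t^*\ge cR_n(\theta)/2-CK_n(\theta)\log n\qquad\mbox{for all }\theta\in\mathcal N_n .
\]
Finally, for each $j\le n$, $Q_n-\sum_t\ell_t^*\ge\ell_j-\ell_j^*\ge\ell_j^+-|\ell_j^*|$, and $|\ell_j^*|\le CK_n$. \hfill$\Box$

\begin{Lemma}\label{l4}
For each $n\ge2$ and $R\ge1$ there are $\F_{t-1}$-measurable variables $\bar\delta_t(R)$ such that
\[
\sum_{t=1}^n\bar\delta_t(R)^2\le CR\log^2n .
\]
Moreover, on an event of probability tending to one that does not depend on $R$, we have $\delta_t(\theta)\le\bar\delta_t(R)$ for $1\le t\le n$ whenever $\|\theta-\theta_0\|\le n^{-1/5}$ and $R_n(\theta)\le R$.
\end{Lemma}
{\it Proof.} Fix an integer $k>5(2+1/s)$. Let $y(\theta)\in\R^N$ be the vector of all monomials in $\theta-\theta_0$ of degrees $1,\ldots,k$. By {\bf (A1)} and Taylor's formula, there are predictable linear maps $T_t$ such that, whp,
\[
\|\Delta_t(\theta)-T_ty(\theta)\|\le n^{-2}\qquad\mbox{for }t\le n,\ \|\theta-\theta_0\|\le n^{-1/5}.
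\]
This remains true if $T_t$ is replaced by $0$ when $\|T_t\|>n^{2/s}$, and we make this replacement. Define
\[
\zeta_t=\sup\Big\{\|T_ty\|\wedge1:\ \|y\|\le1,\ \sum_{1\le i<t}(\|T_iy\|\wedge1)^2\le3R\Big\},\qquad\bar\delta_t(R)=\zeta_t+n^{-2}.
\]
The second assertion follows by taking $y=y(\theta)$.

For the first one we adapt the counting argument of \cite{RV}. Fix $\epsilon\in[1/n,1)$. We distribute the times $t$ with $\zeta_t>\epsilon$, in increasing order, among $\lfloor3R/\epsilon^2\rfloor+1$ initially empty boxes. To a box $\mathcal I$ attach the matrix $V=\epsilon^2I+\sum_{i\in\mathcal I}T_i'T_i$.

When $t$ arrives, choose an admissible $y$ with $\|T_ty\|>\epsilon$. Some box satisfies $\sum_{i\in\mathcal I}(\|T_iy\|\wedge1)^2<\epsilon^2$. No term of this sum is truncated, so $y'Vy\le2\epsilon^2\le2\|T_ty\|^2$. Put $t$ in that box. This multiplies $\det V$ by at least $3/2$.

Since $n^{-2N}\le\det V\le n^C$ at all times, each box receives at most $C\log n$ elements. Hence $\#\{t\le n:\zeta_t>\epsilon\}\le CR\epsilon^{-2}\log n$. Multiplying by $2\epsilon$ and integrating over $[1/n,1)$ gives $\sum\zeta_t^2\le n^{-1}+CR\log^2n$. \hfill$\Box$

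\medskip
We now prove the theorem. By \eqref{opt} and Lemma \ref{l3}, whp
\begin{equation}\label{RK}
R_n(\est)+\max_{t\le n}\ell_t(\est)^+\le CK_n(\est)\log n .
\end{equation}
Since $K_n\le\sqrt n$ whp, Lemma \ref{l1} gives $\|\est-\theta_0\|\le n^{-1/5}$ whp. We work on these events and on the event of Lemma \ref{l4}.

If $x<K_n(\est)\le2x$ with $x\ge\log^2n$, then \eqref{RK} shows that $\bar\delta_t(2Cx\log n)\chi_t>x$ for some $t\le n$. By predictability, the probability of this is at most
\[
x^{-2}\,\E\chi_0^2\ \E\sum_t\bar\delta_t(2Cx\log n)^2\le C'x^{-1}\log^3n .
\]
Summing over $x=2^iz\log^3n$, $i\ge0$, yields $\P(K_n(\est)>z\log^3n)\le2C'/z+o(1)$ for $z\ge1$. This is the first assertion. The other two follow from \eqref{RK} and Lemma \ref{l1}. \hfill$\Box$

\subsection{Proofs of Theorems \ref{th2} and \ref{th3}}\label{p2}
We first deduce Theorem \ref{th2} from Theorem \ref{th3}, applied with $w$ empty. Only {\bf (B3)} has to be checked. Let
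\[
W_t=1+\sum_{k=1}^{k_0}\|\partial_\theta^k\Delta_t(\theta_0)\|^{1/k},
\]
which belongs to $\mathbb L^p$. For $r=\|\theta-\theta_0\|\le n^{-1/2}\log^3n$ and some $c>0$, whp $rW_t\le n^{-2c}$ for all $t\le n$. If $k_0$ is large enough, Taylor's formula and {\bf (A1)} give, whp and uniformly,
\[
\|\Delta_t(\theta)\|\le CrW_t,\qquad\|\partial_\theta\Delta_t(\theta)-D_t\|\le CrW_t^2 .
\]
Thus $\|D_t(\theta)-D_t\|\le CrW_t^2\le n^{-c}W_t$, as required.

The proof of Theorem \ref{th3} has three steps. We write $\mathrm{pl}(n)$ for any fixed power of $\log n$, and $r=\|\est-\theta_0\|$. By Theorem \ref{th1}, whp $\est\in\mathcal S_n$. Put $\bar\delta_t=\bar\delta_t(\log^5n)$ for $t\ge1$, and $\bar\delta_t=1$ for $t\le0$.

\medskip\noindent
(i) {\it The fast block.} If $\Lambda_t\le n^{1/4}$, then $\|\Delta_t(\est)\|<1$, and Taylor's formula gives
\[
\|\widetilde D_t\widehat w_n\|^2\le C\big(\delta_t(\est)^2+\|D_t\|^2r^2+n^{1/2}r^4\big).
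\]
The sum of the right-hand side over $t\le n$ is $O_P(\mathrm{pl}(n))$. Apply {\bf (B2)} with $b<s/8$. The times with $\Lambda_t>n^{1/4}$ contribute $O_P(n^{1-s/4+2b})=o_P(n)$ to the matrix in {\bf (B2)}. Hence there is $c_1>0$ such that $\|\widehat w_n\|\le n^{-1/2-c_1}$ whp.

\medskip\noindent
(ii) {\it The residuals.} Let $\widehat\xi_t=(I+S_t)^{-1/2}(\xi_t-u_t)$, evaluated at $\est$. Write $\psi_t=\psi(\xi_t)$ and $\widehat\psi_t=\psi(\widehat\xi_t)$. We claim that
\begin{equation}\label{res}
\sum_{t=1}^n\|\widehat\psi_t-\psi_t\|^2=O_P(\mathrm{pl}(n)).
\end{equation}
If $\delta_t(\est)\le1/2$, then $\|\widehat\psi_t-\psi_t\|\le C\bar\delta_t\chi_t$, and $\E\sum\bar\delta_t^2\chi_t^2\le C\log^7n$. There are at most $4R_n(\est)$ other times. At each of them $\chi_t\le2K_n(\est)$ and $\|\widehat\xi_t\|^2\le\ell_t(\est)+\chi_t+m\tau_t(\est)$. The claim follows from \eqref{tau} and \eqref{RK}.

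\medskip\noindent
(iii) {\it The score equation.} Differentiation gives $\partial_v\ell_t(\est)=D_t(\est)'\widehat\psi_t$. By \eqref{opt},
\begin{multline}\label{score}
O_P(1)=\sum_tD_t'\psi_t+\sum_t(D_t(\est)-D_t)'\psi_t\\
+\sum_t(D_t(\est)-D_t)'(\widehat\psi_t-\psi_t)+\sum_tD_t'(\widehat\psi_t-\psi_t).
\end{multline}
With $c\le1/2$ as in {\bf (B3)}, let
\[
Z_t=n^{-c}W_t+n^{1/2-c}\max_{t-J\le i\le t}\bar\delta_i+n^{-2}.
\]
Whp $Z_t$ bounds $\|D_t(\theta)-D_t\|$, both at $\theta=\est$ and at the nearest point of $\mathcal N_n$. It is predictable, so Lemma \ref{l4} gives $\E\sum Z_t^2\chi_t^2\le Cn^{1-2c}\mathrm{pl}(n)$. By \eqref{res} and the Cauchy--Schwarz inequality, the third sum in \eqref{score} is $o_P(\sqrt n)$.

For the second sum we use Theorem 2.1 of Bercu and Touati \cite{BT}: a locally square integrable martingale $U$ starting at zero satisfies
\[
\P\big(|U_n|\ge x,\ [U]_n+\langle U\rangle_n\le y\big)\le2e^{-x^2/(2y)}.
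\]
Apply this to the coordinates of $\sum_t(D_t(\theta)-D_t)'\psi_t$, for each $\theta\in\mathcal N_n$ near $\theta_0$, with $y=n^{1-c}$ and $x=n^{1/2-c/4}$. The bounds sum to $o(1)$. At the point nearest to $\est$ we have $[U]_n+\langle U\rangle_n\le C\sum Z_t^2\chi_t^2\le y$ whp. So the second sum is $o_P(\sqrt n)$.

For the fourth sum, fix $0<b<\min(c_1,1/8)$ and let $\mathcal T=\{t\le n:\Lambda_t\le n^b\}$. By {\bf (B1)} and H\"older's inequality, $\sum_{t\notin\mathcal T}\|D_t\|^2=O_P(n^{1-c'})$ for some $c'>0$. In view of \eqref{res}, these times contribute $o_P(\sqrt n)$. For $t\in\mathcal T$, Taylor's formula gives
\[
\widehat\psi_t-\psi_t=\dot\psi_tD_t\widehat v_n+O\big(\chi_t(n^b\|\widehat w_n\|+n^{2b}r^2)\big),
\]
where $\dot\psi_t$ is the linear map
\[
(u,S)\mapsto\big(2u+S\xi_t,\ u\xi_t'+\xi_tu'+(S\xi_t\xi_t'+\xi_t\xi_t'S)/2\big).
\]
The remainders contribute $o_P(\sqrt n)$, because $\sum\|D_t\|\chi_t=O_P(n)$. The mean of $\dot\psi_t$ is the map $(u,S)\mapsto(2u,S)$, so $n^{-1}\sum_{\mathcal T}D_t'\dot\psi_tD_t\to F$ in probability.

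Equation \eqref{score} now reads
\[
(F+o_P(1))\sqrt n\,\widehat v_n=-n^{-1/2}\sum_tD_t'\psi_t+o_P(1).
\]
The central limit theorem for stationary ergodic square integrable martingale differences \cite{Bil} completes the proof. \hfill$\Box$

\subsection{Proof of Proposition \ref{prbekk}}
The main point is the following bound on the condition number $\gamma_t^2=\|H_t\|\,\|H_t^{-1}\|$.
\begin{Lemma}\label{l5}
If {\bf (Irr)} holds and $\xi_0$ has a density, then $\E\gamma_0^4<\infty$.
\end{Lemma}
{\it Proof.} From \eqref{bekk},
\begin{equation}\label{low}
H_{t+1}\ge BH_tB'+AM_t\xi_t\xi_t'M_t'A' .
\end{equation}
As $A$ and $B$ are invertible, it follows that
\begin{equation}\label{lag}
\|H_{t-j}\|+\|X_{t-j}\|^2\le C_j\|H_t\|\qquad(j\ge1).
\end{equation}
Inserting this in \eqref{bekk} yields
\begin{equation}\label{up}
\|H_{t+1}\|\le C\chi_t\|H_t\| .
\end{equation}
Together with \eqref{low}, this gives $\gamma_{t+1}^2\le C\chi_t\gamma_t^2$.

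Let $T=m^3$. Let $\mathcal P$ be the set of laws of all sequences $(M_t,\xi_t)_{0\le t\le T}$ with the following properties: $\xi_t$ has the given law and is independent of $(M_0,\ldots,M_t,\xi_0,\ldots,\xi_{t-1})$, and the matrices $H_t=M_tM_t'$ satisfy $\|H_0\|=1$, \eqref{low} and \eqref{up}. Singular matrices are allowed. This set is tight and weakly closed, hence compact.

Under any law in $\mathcal P$, the matrix $H_T$ is a.s. invertible. To see this, let $U_t=B^{-t}\,\mathrm{range}(H_t)$. By \eqref{low}, $U_{t+1}$ contains $U_t$ and the vector $N_tB^{-t}M_t\xi_t$. Given the past, $B^{-t}M_t\xi_t$ has a density on $U_t$. So, a.s., $U_{t+1}=U_t$ implies $N_tU_t\subset U_t$. The dimension increases at most $m-1$ times, so $U_t$ is unchanged during some $m^2$ consecutive steps. By the Cayley--Hamilton theorem for the invertible map $N\mapsto B^{-1}NB$, any $m^2$ consecutive matrices $N_t$ span all the others. By {\bf (Irr)}, this nonzero subspace $U_t$ is $\R^m$.

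The functions $P\mapsto P(\lambda_{\min}(H_T)\le\epsilon)$ are upper semicontinuous on $\mathcal P$, and decrease to $0$ as $\epsilon\downarrow0$. By Dini's theorem they do so uniformly. With \eqref{up}, it follows that $\gamma_T$ is tight, uniformly over $\mathcal P$.

Return to the stationary process. Given $\F_{-1}$, the law of $(M_t/\|H_0\|^{1/2},\xi_t)_{0\le t\le T}$ belongs to $\mathcal P$. The variable $\prod_{0\le t<T}\chi_t^2$ is integrable and independent of $\F_{-1}$. Therefore, for a large constant $z$,
\[
\E[\gamma_T^4\,|\,\F_{-1}]\le z^4+C\gamma_0^4\,\E\Big[\1\{\gamma_T>z\}\prod_{0\le t<T}\chi_t^2\,\Big|\,\F_{-1}\Big]\le z^4+\gamma_0^4/2 .
\]
Iteration and stationarity give $\E(\gamma_0^4\wedge y)\le\E[(2z^4+2^{-j}\gamma_0^4)\wedge y]$ for all $j$ and $y$. Let $j\to\infty$, then $y\to\infty$. \hfill$\Box$

\medskip
Define positive linear maps on symmetric matrices by $\Psi_0=\mathrm{id}$ and
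\[
\Psi_i(S)=\sum_{j\le i}\sum_lB_{jl}\Psi_{i-j}(S)B_{jl}' .
\]
By the spectral radius condition, these maps and their $\theta$-derivatives decay geometrically in $i$, uniformly near $\Theta$. The resulting series for $H_\theta^t$ gives {\bf (A1)} and {\bf (A2)}.

We now verify \eqref{fin}, working at $\theta_0$. Put $|S|_t=\|H_t^{-1/2}SH_t^{-1/2}\|$. By induction on $i$, $\Psi_i(H_{t-i})\le H_t$. Positivity then implies, for some $\rho<1$,
\[
|\Psi_i(S)|_t\le\pi_{t,i}|S|_{t-i},\qquad\pi_{t,i}=\min(1,C\rho^i\|H_{t-i}\|).
\]
Every moment of $\pi_{t,i}$ decays geometrically in $i$.

Let $H_t^{(k)}$ be the $k$-th derivative in a fixed direction, with $H_t^{(0)}=H_t$ and $H_t^{(-1)}=0$. Denote the derivatives of the coefficient matrices by dots. By \eqref{bekk} and \eqref{lag},
\begin{align*}
\|H_t^{-1/2}B_{jl}H_{t-j}^{1/2}\|&\le1,&\|H_t^{-1/2}A_{il}X_{t-i}\|&\le1,\\
\|H_t^{-1/2}\dot B_{jl}H_{t-j}^{1/2}\|&\le C\gamma_t,&\|H_t^{-1/2}\dot A_{il}X_{t-i}\|&\le C\gamma_t .
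\end{align*}
Differentiating \eqref{bekk} $k\ge1$ times therefore gives $H_t^{(k)}=\sum_{i\ge0}\Psi_i(V_{t-i}^{(k)})$, where
\[
|V_t^{(k)}|_t\le C_k\sum_{j=1}^{q'}\big(\gamma_t|H_{t-j}^{(k-1)}|_{t-j}+\gamma_t^2|H_{t-j}^{(k-2)}|_{t-j}\big).
\]
By Lemma \ref{l5}, H\"older's inequality and induction on $k$, the variable $|H_t^{(k)}|_t$ has all moments of order less than $4/k$. By polarization, \eqref{fin} holds with $p=3$, and Theorem \ref{th2} applies.

It remains to prove the last assertion. Suppose that $H_\theta^t=H_t$ a.s., and subtract the two recursions. Given $\F_{t-2}$, the vector $X_{t-1}$ has a density, so the part that is quadratic in $X_{t-1}$ vanishes identically. Thus $A_{11}=\pm A$. Next write $H_{t-1}$ as $AX_{t-2}X_{t-2}'A'$ plus an $\F_{t-3}$-measurable term. Since $A$ is invertible, the same argument gives $B_{11}=\pm B$, and then $\Omega$ takes its true value. This proves {\bf (Id)}.

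Applied to the differentiated recursion, this argument gives $\dot Ax(Ax)'+Ax(\dot Ax)'=0$ for all $x$. Hence $\dot A=0$, and in the same way $\dot B=0$ and $\dot\Omega=0$. This proves {\bf (Var)}. \hfill$\Box$

\subsection{Proof of Proposition \ref{prarma}}
(i) {\it The products $\Pi$.} The variable $\Pi_{i,t}$ is an increasing function of $\xi_i^2,\ldots,\xi_{t-1}^2$. It is a sum over increasing paths from $i$ to $t$, in which a step from $k$ to $k+j$ has weight $\alpha_j\xi_k^2+\beta_j$. For $i\le k\le t$,
\begin{equation}\label{mult}
\beta_1^{t-i}\le\Pi_{i,k}\Pi_{k,t}\le\Pi_{i,t}\le C\,\Pi_{i,k}\Pi_{k,t}.
\end{equation}
For the last inequality, replace a step that jumps over $k$ by unit steps. This reduces the weight by at most a constant factor, and a bounded number of paths have the same image.

By \eqref{mult} and Fekete's lemma, $\varphi(x)$ exists, and $\E\Pi_{0,j}^x/\varphi(x)^j$ is bounded above and below in $j$. The function $\log\varphi$ is finite and convex, and vanishes at $0$.

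The stationary solution is $\sigma_t^2=\omega\sum_{i\le t}\Pi_{i,t}$ \cite{BP}, and it has a moment of some positive order \cite[Lemma 2.3]{BHK}. By dominated convergence $\E\Pi_{0,j}^x\to0$ for small $x>0$, so $\varphi(x)<1$ and $\kappa>0$. For $0<x<\kappa$ we have $\E\sigma_0^{2x}\le C\sum_j\varphi(x)^j<\infty$. The linear recursion for $\E\Pi_{0,j}$ shows that $\varphi(1)>1$ if and only if $\sum\alpha_i+\sum\beta_j>1$. In that case convexity gives $\kappa<1$, $\varphi>1$ on $(\kappa,1]$, and $\rho_*<1$.

We shall also use the elementary bounds
\begin{equation}\label{one}
\varepsilon_{t-1}^2+\sigma_{t-1}^2\le C\sigma_t^2\le C'\chi_{t-1}\sigma_{t-1}^2 .
\end{equation}

\medskip\noindent
(ii) {\it The basic assumptions.} Let $\varepsilon_t(\theta)=X_t-f_\theta^t=(\A/\B)(L)(X_t-\mu)$, and write
\[
H_\theta^t=\sigma_t^2(\theta)=\pi_0(\theta)+\sum_{j\ge1}\pi_j(\theta)\varepsilon_{t-j}^2(\theta).
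\]
All coefficients and their derivatives decay geometrically, and $X_0$ has a fractional moment. So {\bf (A1)} and {\bf (A2)} hold.

There is no nontrivial affine relation among the $\varepsilon_{t-j}$, nor among the $\varepsilon_{t-j}^2$, as one sees by conditioning on the past of the most recent term. Hence $f_\theta^t$ determines $\mu$ and $\A/\B$, and $H_\theta^t$ then determines the $\pi_j$. The same holds for directional derivatives. The coprimeness conditions give {\bf (Id)} and {\bf (Var)}, as in \cite{FZ04}. Thus Theorem \ref{th1} applies.

\medskip\noindent
(iii) {\it Condition {\bf (B1)}.} Let $\beta_*<1$ be the largest modulus of an inverse root of $1-\sum\beta_jz^j$. Setting all the $\xi_i$ to zero shows that $\Pi_{0,j}\ge\beta_*^{j+o(j)}$. Hence $\rho_*^2\ge\beta_*^{1-\kappa}>\beta_*$. Fix $\varrho<\rho_*$ larger than $\sqrt{\beta_*}$ and than the moduli of the inverse roots of $\A^-\B^-$ at $\theta_0$. From now on $\theta$ is close to $\theta_0$, and $r=\|\theta-\theta_0\|$. For a sequence $y$, put $[y]_t=\sum_{j\ge1}\varrho^j|y_{t-j}|$, and let
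\[
W_t=(1+[\varepsilon]_t)/\sigma_t .
\]

View $\sigma_t(\theta)$ as the $\ell^2$ norm of the sequence
\[
\mathbf k_t(\theta)=\big(\sqrt{\pi_0},\ \sqrt{\pi_1}\,\varepsilon_{t-1}(\theta),\ \sqrt{\pi_2}\,\varepsilon_{t-2}(\theta),\ldots\big).
\]
Then
\begin{equation}\label{Dform}
D_t(\theta)=\frac1{\sigma_t(\theta)}\Big(-\partial_v\varepsilon_t(\theta),\ 2\Big\langle\frac{\mathbf k_t(\theta)}{\sigma_t(\theta)},\partial_v\mathbf k_t(\theta)\Big\rangle\Big).
\end{equation}
Up to sign, the derivatives of $\varepsilon_t(\theta)$ with respect to the coefficients of $\A^-$ and $\B^-$ are $\A^-(L)^{-1}\varepsilon_{t-i}(\theta)$ and $\B^-(L)^{-1}\varepsilon_{t-i}(\theta)$, with $i\ge1$. The derivative in $\mu$ is deterministic. For $j\ge1$, $\pi_j$ is a polynomial of degree at most $j$, with nonnegative coefficients, in positive parameters. So $\|\partial^k\pi_j\|\le C_kj^k\pi_j$.

It follows that $\mathbf k_t(\theta)$, $\partial_v\mathbf k_t(\theta)$ and $\partial_v\varepsilon_t(\theta)$ are affine functions of $(\varepsilon_{t-j}(\theta))_{j\ge1}$, in which the $j$-th coefficient and its $\theta$-gradient are $O(\varrho^j)$. Put $e_t=\varepsilon_t(\theta)-\varepsilon_t$. Then $W_t\ge c$,
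\begin{equation}\label{Dsize}
\|D_t(\theta)\|\le C(\sigma_tW_t+[e]_t)/\sigma_t(\theta),
\end{equation}
and each of the three quantities above differs from its value at $\theta_0$ by at most
\begin{equation}\label{Ddiff}
C(r\sigma_tW_t+[e]_t).
\end{equation}

By \eqref{one}, $W_t\le C\sum_{j\ge0}\varrho^j\sigma_{t-j}/\sigma_t$. Moreover $\sigma_t^2\ge\max(\omega,\sigma_{t-j}^2\Pi_{t-j,t})$. For $0<x<\kappa$ and $p>2$, independence therefore gives
\[
\E(\sigma_{t-j}/\sigma_t)^p\le\E(\sigma_{t-j}^2/\omega)^x\ \E\,\Pi_{t-j,t}^{x-p/2}\le C\varphi(x-p/2)^j .
\]
As $x\uparrow\kappa$ and $p\downarrow2$, $\varphi(x-p/2)^{1/p}$ tends to $1/\rho_*<1/\varrho$. So $\E W_0^p<\infty$ for some $p>2$, and {\bf (B1)} follows from \eqref{Dsize}.

\medskip\noindent
(iv) {\it Condition {\bf (B3)}.} The inverse roots larger than $\rho_*$ are handled by running their recursion backwards. Sum the inequalities $|\lambda||y_{i-1}|\le|y_i|+|y_i-\lambda y_{i-1}|$ with geometric weights. For $\varrho<|\lambda|<1$ and $[y]_t<\infty$, this gives
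\[
(|\lambda|-\varrho)[y]_t\le|y_{t-1}|+[(1-\lambda L)y]_t .
\]
With the subscript $0$ denoting true values, we have
\[
(\A_0^+\B^+)(L)\,e_t=\frac{\A\B_0-\A_0\B}{\A_0^-\B^-}(L)\,\varepsilon_t+O(r),
\]
where the last term is deterministic and the numerator has coefficients $O(r)$. Applying the previous inequality $\nu$ times yields
\begin{equation}\label{back}
[e]_t\le C\Big(\sum_{j=1}^\nu|e_{t-j}|+r\sigma_tW_t\Big).
\end{equation}

Let $\delta^*=\max_{t-\nu\le i\le t}\delta_i(\theta)$, and suppose first that $\delta^*\le1/2$. Since $|e_i|=\sigma_i|u_i|$, \eqref{one} and \eqref{back} give $[e]_t\le C\sigma_t(\delta^*+rW_t)$. Also $\sigma_t^2(\theta)/\sigma_t^2\in[1/2,3/2]$. By \eqref{Dform} and \eqref{Ddiff},
\begin{equation}\label{case1}
\|D_t(\theta)-D_t\|\le CW_t(\delta^*+rW_t).
\end{equation}
If $\delta^*>1/2$, we use instead $|e_{t-j}|\le C(\sigma_t(\theta)+\sigma_t)$ for $j\le\nu$. Then \eqref{Dsize} and \eqref{back} give
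\begin{equation}\label{case2}
\|D_t(\theta)-D_t\|\le CW_t\big(1+\sigma_t/\sigma_t(\theta)\big)\delta^* .
\end{equation}
Whp $\max_{t\le n}W_t\le n^{1/p}$. So {\bf (B3)} follows from \eqref{case1} and \eqref{case2} once we show that, for each $a>0$, whp
\begin{equation}\label{ratio}
\sigma_t/\sigma_t(\theta)\le n^{2a}\qquad\mbox{for all }\theta\in\mathcal S_n,\ 1\le t\le n .
\end{equation}

The density is bounded and $u_i$ is predictable. For fixed $\theta$ and $t$, the probability that $|\xi_{t-j}-u_{t-j}|\le2n^{-a}$ for all $1\le j\le j_0$ is thus at most $(Cn^{-a})^{j_0}$. We may assume $a<1$. Take $j_0$ large and sum over $t\le n$ and $\theta\in\mathcal N_n$. Whp, for every $\theta$ and $t\le n$, there is then a smallest $j\le j_0$ with $|\xi_{t-j}-u_{t-j}|>n^{-a}$.

For $\theta\in\mathcal S_n$ and $1\le i\le n$ we have
\[
\chi_i\le C\big(1+(\xi_i-u_i)^2\big)\log^5n .
\]
This is clear if $|u_i|\le1$, and otherwise $\delta_i=1$ and $\chi_i\le K_n(\theta)$. Whp it also holds for the finitely many $i$ in $(-j_0,0]$. Finally, by \eqref{one},
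\[
\sigma_t^2\le C\sigma_{t-j}^2\,\chi_{t-1}\cdots\chi_{t-j},\qquad\mbox{while}\qquad\sigma_t^2(\theta)\ge c\,\sigma_{t-j}^2(\xi_{t-j}-u_{t-j})^2 .
\]
Hence $\sigma_t^2/\sigma_t^2(\theta)\le Cn^{2a}\log^{5j_0}n$, which proves \eqref{ratio}.

\medskip\noindent
(v) {\it Condition {\bf (B2)}.} We may assume $\nu\ge1$, so that $\kappa<1$. We start with a general remark. For $1\le l\le J$, replacing the $t$-th term of the sum in {\bf (B2)} by its conditional expectation given $\F_{t-l}$ changes the sum by
\begin{equation}\label{lln}
O_P(n^{1/2+2b}J^{1/2})=o_P(n)\qquad(b<1/4).
\end{equation}
Indeed, the differences are bounded by $n^{2b}$ and are uncorrelated at lags larger than $J$.

Let $x\in\R^\nu$ be a unit vector. The first component of $\widetilde D_tx$ is $\sigma_t^{-1}\sum_{j\ge1}c_j\varepsilon_{t-j}$, where
\[
\sum_jc_jz^j=\frac{z\,P_x(z)}{\A_0^+(z)\B_0^+(z)},\qquad\deg P_x<\nu .
\]
The linear map $x\mapsto P_x$ is injective, by coprimeness. The vector $(c_{j+1},\ldots,c_{j+\nu})$ is the image of $(c_1,\ldots,c_\nu)$ under the $j$-th power of a companion matrix whose eigenvalues all have modulus larger than $\rho_*$. So there is $\rho_1\in(\rho_*,1)$ such that, uniformly in $x$,
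\[
\sum_{i=1}^\nu c_{j+i}^2\ge c\rho_1^{2j}.
\]
Choose $\kappa'\in(\kappa,1)$ with $\rho_1^2\varphi(\kappa'-1)>1$. Let $j=\lfloor b'\log n\rfloor$, where $b'>0$ will be small.

We have $\|\widetilde D_t\|\le Y_t:=C\sum_{i\ge1}\rho^i|\varepsilon_{t-i}|$ for some $\rho<1$, and $\E Y_0^s<\infty$ for some $s>0$. Since the density is positive near $0$, there is a compact set $\mathcal K\subset(0,\infty)$ with $\P(|\xi_0|\in\mathcal K)>0$, on which the conditional variance of the sign of $\xi_0$ given $|\xi_0|$ is bounded below. Let $E$ be the event that $|\xi_{t-j-i}|\in\mathcal K$ for $i=1,\ldots,\nu$. On $E$ we have $\varepsilon_{t-j-i}^2\ge c\sigma_{t-j}^2$ for these $i$, by \eqref{one}.

Condition on $\F_{t-J}$ and on all the $|\xi_i|$. This fixes $Y_t$ and all the $\sigma_i$, and leaves the later signs independent. Bounding a second moment below by a variance, we obtain
\begin{multline}\label{sign}
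\E\big[\|\widetilde D_tx\|^2\1\{\|\widetilde D_t\|\le n^b\}\,\big|\,\F_{t-J}\big]\\
\ge c\rho_1^{2j}\Big(\E\big[\1_E\,\sigma_{t-j}^2/\sigma_t^2\,\big|\,\F_{t-J}\big]-\beta_1^{-j}\,\P(Y_t>n^b\,|\,\F_{t-J})\Big).
\end{multline}

To bound the main term, we let the volatility rise and then fall. For the rise, we claim that for each $y\ge1$ there is $i(y)\le C\log(2y)$ with
\begin{equation}\label{rise}
\P(\Pi_{0,i(y)}\ge y)\ge cy^{-\kappa'}.
\end{equation}
This is Cram\'er's change of measure. For large $l$, the variable $Z=\Pi_{0,l}$ satisfies $\E Z^{\kappa/2}<1<\E Z^{\kappa'}$. So $\E Z^{\kappa''}=1$ for some $\kappa''\in(0,\kappa')$, and $\mu''=\E Z^{\kappa''}\log Z>0$. Under the law tilted by $Z^{\kappa''}$, the product of $\lceil(1+\epsilon)\log y/\mu''\rceil$ independent copies of $Z$ lies in $[y,y^{1+2\epsilon}]$ with probability tending to one as $y\to\infty$. Under the original law this event has probability at least $y^{-\kappa''(1+2\epsilon)}/2$ for large $y$. Taking $\epsilon$ small and using \eqref{mult} proves \eqref{rise}.

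For the fall, put $P=\Pi_{t-j,t}$ and $T=\sum_{i=t-j}^t\Pi_{i,t}$. By \eqref{mult},
\[
\sigma_t^2\le C(\sigma_{t-j}^2P+T),\qquad1\le T/P\le(j+1)\beta_1^{-j}.
\]
Given $\xi_{t-j},\ldots,\xi_{t-1}$, apply \eqref{rise} with $y=T/P$ to the product $\Pi_{t-j-\nu-i(y),\,t-j-\nu}$. It involves $O(\log n)$ innovations, so for large $n$ it is independent of $E$ and of $\F_{t-J}$. When it is at least $T/P$, we have $\sigma_{t-j}^2\ge cT/P$, and hence $\sigma_{t-j}^2/\sigma_t^2\ge c/P$. Therefore
\[
\E\big[\1_E\,\sigma_{t-j}^2/\sigma_t^2\,\big|\,\F_{t-J}\big]\ge c\,\E\big[P^{\kappa'-1}T^{-\kappa'}\big]\ge c\,\E P^{\kappa'-1}\ \E T^{-\kappa'}\ge c\,\varphi(\kappa'-1)^j .
\]
The second inequality holds because decreasing functions of independent variables are nonnegatively correlated \cite{EPW}. The third uses $T\le\sigma_t^2/\omega$.

Sum \eqref{sign} over $t\le n$. The main terms give at least $cn(\rho_1^2\varphi(\kappa'-1))^j$, which exceeds $n^{1+c'}$ for some $c'>0$. The other terms give $O_P(n^{1-bs}\beta_1^{-j})$, which is $o_P(n)$ for small $b'$. Both bounds are uniform in $x$. With \eqref{lln} this proves {\bf (B2)}, and Theorem \ref{th3} applies. \hfill$\Box$

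\subsection{Proof of Proposition \ref{prarch}}
Conditions {\bf (A1)} and {\bf (A2)} are immediate, and {\bf (Id)} and {\bf (Var)} follow as for Proposition \ref{prbekk}. Put $N=(I+S_t)^{-1/2}M_t^{-1}$, whose norm is at most $h^{-1/2}$. The nonzero components of $D_t(\theta)$ have the forms $N\dot\Omega N'$ and $(I-N\Omega N')/(1+v_0)$. They are bounded, and
\[
\|D_t(\theta)-D_t\|\le C(\delta_t(\theta)+\|\theta-\theta_0\|).
\]
This gives {\bf (B1)} and {\bf (B3)}.

For {\bf (B2)}, let $w$ have zero trace and norm one, and let $g(x)=\|x\wedge wx\|/\|x\|$ be the distance from $wx$ to $\R x$. The function $g$ is Lipschitz, uniformly in $w$. It satisfies $g(\lambda x)=|\lambda|g(x)$, and it is not identically zero. With $x=X_{t-1}$, the matrix part of $\widetilde D_tw$ is $yz'+zy'$, where $y=M_t^{-1}A_0x$ and $z=M_t^{-1}A_0wx$. We have $\|y\|\ge c$ when $\|x\|\ge1$. We also have $\|z\|\ge cg(x)$, because the quadratic form $H_t$ is bounded on unit vectors orthogonal to $A_0x$. Hence
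\begin{equation}\label{lev}
\|\widetilde D_tw\|^2\ge c\,g(X_{t-1})^2-C,\qquad\|\widetilde D_t\|\le C\|X_{t-1}\|.
\end{equation}

Next, $X_t=H_t(M_t')^{-1}\xi_t=\Omega_0(M_t')^{-1}\xi_t+(y'\xi_t)A_0x$, and $\|x\|(1-\|y\|)$ is bounded. Therefore
\[
X_t=\eta_tA_0X_{t-1}+\zeta_t,\qquad\eta_t=y'\xi_t/\|y\|,\qquad\|\zeta_t\|\le C\|\xi_t\|,
\]
with $\E[\eta_t^2\,|\,\F_{t-1}]=1$. Iterating, $X_j=\eta_1\cdots\eta_j\,a^jO^j(X_0+Z)$, where
\[
\|Z\|\le\sum_{i=1}^ja^{-i}\|\zeta_i\|/|\eta_1\cdots\eta_i| .
\]
Given $\F_0$, consider the probability measure with density $(\eta_1\cdots\eta_j)^2$. Since $\E[|\eta_t|\,|\,\F_{t-1}]\le1$ and $a>1$, the mean of $\|Z\|$ under this measure is bounded by a constant. Jensen's inequality gives
\[
\E[g(X_j)^2\,|\,\F_0]\ge a^{2j}\big((g(O^jX_0)-C)^+\big)^2 .
\]

Fix $C_1$ with $\P(\|X_{-1}\|\le C_1)>0$. On this event, the triple $(w,O^j,M_0)$ stays in a compact set on which $M_0$ is invertible. As $\xi_0$ has full support, $\E[g(X_j)^2\,|\,\F_{-1}]\ge ca^{2j}$ there. On the same event $\E[\|X_j\|^4\,|\,\F_{-1}]\le C^{j+1}$. Take $j=\lfloor b'\log n\rfloor$ with $b'$ small. By \eqref{lev}, on this event and for large $n$,
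\[
\E\big[\|\widetilde D_{j+1}w\|^2\1\{\|\widetilde D_{j+1}\|\le n^b\}\,\big|\,\F_{-1}\big]\ge ca^{2j}-C-C^{j+1}n^{-2b}\ge n^{c'},
\]
uniformly in $w$. Stationarity, the ergodic theorem and \eqref{lln} give {\bf (B2)}, and Theorem \ref{th3} applies. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{ABZ} Avarucci, M., Beutner, E. and Zaffaroni, P. On moment conditions for quasi-maximum likelihood estimation of multivariate ARCH models. {\it Econometric Theory} 29 (2013), 545--566.
\bibitem{BW} Bardet, J.-M. and Wintenberger, O. Asymptotic normality of the quasi-maximum likelihood estimator for multidimensional causal processes. {\it Ann. Statist.} 37 (2009), 2730--2759.
\bibitem{BT} Bercu, B. and Touati, A. Exponential inequalities for self-normalized martingales with applications. {\it Ann. Appl. Probab.} 18 (2008), 1848--1869.
\bibitem{BHK} Berkes, I., Horv\'ath, L. and Kokoszka, P. GARCH processes: structure and estimation. {\it Bernoulli} 9 (2003), 201--227.
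\bibitem{Bil} Billingsley, P. The Lindeberg--L\'evy theorem for martingales. {\it Proc. Amer. Math. Soc.} 12 (1961), 788--792.
\bibitem{BP} Bougerol, P. and Picard, N. Stationarity of GARCH processes and of some nonnegative time series. {\it J. Econometrics} 52 (1992), 115--127.
\bibitem{CL} Comte, F. and Lieberman, O. Asymptotic theory for multivariate GARCH processes. {\it J. Multivariate Anal.} 84 (2003), 61--84.
\bibitem{DKL} Davis, R. A., Knight, K. and Liu, J. M-estimation for autoregressions with infinite variance. {\it Stochastic Process. Appl.} 40 (1992), 145--180.
\bibitem{EK} Engle, R. F. and Kroner, K. F. Multivariate simultaneous generalized ARCH. {\it Econometric Theory} 11 (1995), 122--150.
\bibitem{EPW} Esary, J. D., Proschan, F. and Walkup, D. W. Association of random variables, with applications. {\it Ann. Math. Statist.} 38 (1967), 1466--1474.
\bibitem{FZ04} Francq, C. and Zako\"{\i}an, J.-M. Maximum likelihood estimation of pure GARCH and ARMA-GARCH processes. {\it Bernoulli} 10 (2004), 605--637.
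\bibitem{FZ12} Francq, C. and Zako\"{\i}an, J.-M. QML estimation of a class of multivariate asymmetric GARCH models. {\it Econometric Theory} 28 (2012), 179--206.
\bibitem{HP} Hafner, C. M. and Preminger, A. On asymptotic theory for multivariate GARCH models. {\it J. Multivariate Anal.} 100 (2009), 2044--2054.
\bibitem{LW} Lai, T. L. and Wei, C. Z. Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. {\it Ann. Statist.} 10 (1982), 154--166.
\bibitem{Ling} Ling, S. Self-weighted and local quasi-maximum likelihood estimators for ARMA-GARCH/IGARCH models. {\it J. Econometrics} 140 (2007), 849--873.
\bibitem{MP} Matsui, M. and Pedersen, R. S. Characterization of the tail behavior of a class of BEKK processes: a stochastic recurrence equation approach. arXiv:1902.08364 (2019).
\bibitem{PW} Pedersen, R. S. and Wintenberger, O. On the tail behavior of a class of multivariate conditionally heteroskedastic processes. {\it Extremes} 21 (2018), 261--284.
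\bibitem{RV} Russo, D. and Van Roy, B. Eluder dimension and the sample complexity of optimistic exploration. {\it Advances in Neural Information Processing Systems} 26 (2013).
\bibitem{SM} Straumann, D. and Mikosch, T. Quasi-maximum-likelihood estimation in conditionally heteroscedastic time series: a stochastic recurrence equations approach. {\it Ann. Statist.} 34 (2006), 2449--2495.
\bibitem{vdG} van de Geer, S. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. {\it Ann. Statist.} 23 (1995), 1779--1801.
\bibitem{ZL} Zhu, K. and Ling, S. Global self-weighted and local quasi-maximum exponential likelihood estimators for ARMA-GARCH/IGARCH models. {\it Ann. Statist.} 39 (2011), 2131--2163.
\end{thebibliography}

\end{document}
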